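# Intermediate efficiency of weighted goodness-of-fit statistics for arbitrary tails, rates and truncations

Claude

*Autonomous unpublished manuscript*

*Abstract*: We compare the standardized supremum statistic, truncated or not, and the integral Anderson–Darling statistic with the Kolmogorov–Smirnov statistic. Ćmiel, Inglot and Ledwina computed the intermediate efficiencies of these tests for light-tailed alternatives and restricted rates, and asked if and when the efficiencies of the supremum tests exist for heavier tails. We give a deterministic necessary and sufficient condition for existence, together with the value, for every continuous contaminating distribution, every intermediate rate and every vanishing truncation. In particular, the known formulas for the truncated and the integral statistic hold with no tail assumption, infinite values included. The efficiency of the untruncated statistic can take any value in $[0,\infty]$ and can fail to exist. For Lehmann alternatives a suitable truncation gives an explicit positive efficiency with respect to the Neyman–Pearson test.

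## 1. Introduction

Dividing the empirical process by its standard deviation is the classical way to make a goodness-of-fit test sensitive in the tails; cf. Anderson and Darling (1952), Borovkov and Sycheva (1968), Eicker (1979) and Jaeschke (1979). The same idea underlies the higher criticism of Donoho and Jin (2004) and the two-sample tests reviewed by Ledwina (2026).

Let $\hat F_n$ be the empirical distribution function of $n$ observations from $(0,1)$ and put $v(t)=\sqrt{t(1-t)}$. We study

$$
\mathcal E_n=\sqrt n\sup_{\kappa_n\le t\le 1-\kappa_n}\frac{|\hat F_n(t)-t|}{v(t)},\qquad
\mathcal I_n=\Big\{n\int_0^1\frac{[\hat F_n(t)-t]^2}{v^2(t)}\,dt\Big\}^{1/2}.
$$

For $\kappa_n=0$ the supremum is over $(0,1)$ and is denoted by $\mathcal S_n$. It defines the same test as $\mathcal M_n=\sqrt{\log(\mathcal S_n+1)}$. The benchmark is $\mathcal K_n=\sqrt n\sup_t|\hat F_n(t)-t|$.

Ćmiel, Inglot and Ledwina (2020), henceforth CIL, considered alternatives $t+\theta_nA(t)$ and the pathwise form of the efficiency of Kallenberg (1983), due to Inglot et al. (2019). With $A^*=A/v$, their Theorems 4 and 5 give

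$$
e_{\mathcal{EK}}=\frac{\|A^*\|_\infty^2}{4\|A\|_\infty^2},\qquad
e_{\mathcal{IK}}=\frac{\|A^*\|_2^2}{2\|A\|_\infty^2},\qquad
e_{\mathcal{MK}}=0. \tag{1.1}
$$

Each formula has its own assumptions.

- The first needs $A^*(0+)=A^*(1-)=0$, as well as $\liminf n\kappa_n/\log^2n>0$, $\theta_n=o(\sqrt{\kappa_n})$ and $n\theta_n^2/\log\log n\to\infty$.
- The second needs $\int|A|^{2l}v^{-2}<\infty$ for some $l\in(0,1/2)$.
- The third needs $|A|\le Cv^{2-2\varpi}$ and $\theta_n=o(n^{-\varpi})$ for some $\varpi\in[0,1/2)$, as well as $\log(n\theta_n^2)/\log\log n\to\infty$.

For unbounded $A^*$, CIL showed that the ratio of the slopes of $\mathcal E_n$ and $\mathcal K_n$ diverges in a certain range of rates. A statement about sample sizes also requires non-degenerate power, and this was left open. Their Section 10 asks if and when $e_{\mathcal{EK}}$ and $e_{\mathcal{MK}}$ exist without the tail conditions. The closest further result is that of Inglot (2019): the Neyman–Pearson test has infinite efficiency with respect to $\mathcal K_n$ when the contaminating density has a power singularity that is not square integrable.

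Our main result, Theorem 3, answers the question of CIL for all $A$, all intermediate rates $\theta_n$ and all $\kappa_n\to0$. Theorems 4 and 5 give closed forms which contain (1.1). Slopes do not suffice for this purpose, because the statistic need not obey a law of large numbers under the alternative. We replace them by an integral test that identifies all critical values with non-degenerate power.

Section 2 fixes the setting and Section 3 treats the benchmark. Sections 4 and 5 describe $\mathcal E_n$ under the hypothesis and under alternatives, and Section 6 concerns $\mathcal I_n$. The efficiencies are in Section 7, examples in Section 8 and a discussion in Section 9. Proofs are given in the Appendix.

## 2. Testing problem, alternatives and the efficiency

We test that the observations have the uniform law $P_0$. Let $G$ be any continuous distribution function on $[0,1]$ other than the uniform one, and put $A(t)=G(t)-t$. The alternative $P_{\theta_n}$ has distribution function $F_n(t)=t+\theta_nA(t)$. Up to a rescaling of $A$, this is the general model of CIL. Our only standing assumptions are

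$$
\theta_n\to0,\qquad \xi_n:=\sqrt n\,\theta_n\to\infty,\qquad 0\le\kappa_n\to0. \tag{2.1}
$$

The test based on $\mathcal T_n$ at level $\alpha_n\in(0,1)$ rejects when $\mathcal T_n>c_n$, where $c_n=\inf\{c:P_0^n(\mathcal T_n>c)\le\alpha_n\}$. Call $\{\alpha_n\}$ *admissible* if the powers $\beta_n=P_{\theta_n}^n(\mathcal T_n>c_n)$ satisfy $0<\liminf\beta_n\le\limsup\beta_n<1$.

Let $N_n$ be the least sample size from which on the Kolmogorov–Smirnov test of level $\alpha_n$ has power at least $\beta_n$ against $P_{\theta_n}$. The efficiency $e_{\mathcal{TK}}$ *exists and equals* $e\in[0,\infty]$ if admissible levels exist and $N_n/n\to e$ for all of them.

We shall use the notation

$$
D_n=\log\frac1{\max\{\kappa_n,1/n\}},\qquad \ell_n=\log D_n,\qquad
h(y)=(1+y)\log(1+y)-y,\qquad \psi(y)=\frac{2h(y)}{y^2}.
$$

The function $\psi$ decreases from $\psi(0)=1$ to $\psi(\infty)=0$. For nonnegative sequences, $a_n\simeq b_n$ means that $a_n/b_n\to1$ along every subsequence on which $a_n+b_n\to\infty$. In that case $a_n/\xi_n^2$ and $b_n/\xi_n^2$ have the same limit points.

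## 3. The sample size required by the Kolmogorov–Smirnov statistic $\mathcal K_n$

The following statement is implicit in Inglot et al. (2019) and Inglot (2019).

**Proposition 1.** *For any statistic and any admissible levels,*

$$
2\|A\|_\infty^2\,\theta_n^2N_n\simeq\log(1/\alpha_n).
$$

**Remark 1.** Inglot et al. (2019) consider only levels with $\alpha_n\to0$ and $\log\alpha_n=o(n)$, whereas we require convergence for all admissible levels. By Proposition 1, the first of their restrictions is automatic when $e>0$, and the second when $e<\infty$.

## 4. Deviations of $\mathcal E_n$ and $\mathcal S_n$ under the null hypothesis

Put

$$
H(x,\lambda)=\lambda h(x/\sqrt\lambda)=\frac{x^2}2\,\psi(x/\sqrt\lambda),\qquad
k_n(x)=\lfloor n\kappa_n+x\sqrt n\,v(\kappa_n)\rfloor+1 .
$$

Thus $k_n(x)$ is the least number of observations below $\kappa_n$ that produces an upward deviation exceeding $x$. Let $\lambda_n(x)>0$ solve $\lambda+x\sqrt\lambda=k_n(x)$, and define

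$$
\Gamma_n(x)=\Big(\frac{x^2}2-\log(xD_n)\Big)_+,\qquad
\Xi_n(x)=H(x,\lambda_n(x)),\qquad
\Psi_n(x)=\min\{\Gamma_n(x),\Xi_n(x)\}.
$$

**Theorem 1.** *If $x_n\to\infty$ and $x_n\sqrt{\kappa_n/n}\to0$, then*

$$
-\log P_0^n(\mathcal E_n>x_n)\simeq\Psi_n(x_n).
$$

*Moreover,*

$$
\Xi_n(x_n)\sim
\begin{cases}H(x_n,n\kappa_n)&\text{if } n\kappa_nx_n^2\to\infty,\\
2k_n(x_n)\log x_n&\text{if } n\kappa_nx_n^2=O(1).\end{cases} \tag{4.1}
$$

The term $\Gamma_n$ describes the Darling–Erdős behavior found by Eicker (1979) and Jaeschke (1979). The term $\Xi_n$ describes an excess of observations near the truncation point. Particular ranges of $x_n$ are covered by Lemmas 2 and 3 of CIL and, for $\kappa_n=0$, by Mason (1985). Li and Siegmund (2015) give related numerical approximations.

## 5. Non-degenerate power of $\mathcal E_n$ and $\mathcal S_n$ under sequences of alternatives

For $s>0$ set

$$
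J_n(s)=\Big\{t\in[\kappa_n,1-\kappa_n]:\frac sn\le F_n(t)\le1-\frac sn\Big\},\qquad
u_n(t,x)=\big(x-\xi_n|A^*(t)|\big)\frac{v(t)}{v(F_n(t))}.
$$

The number $u_n(t,x)$ is the signed distance from the mean of the weighted process to the nearer of the barriers $\pm x$, measured in standard deviations under the alternative.

Let $w(u)=ue^{-u^2/2}$ for $u\ge1$ and $w(u)=e^{1/2-u}$ for $u\le1$. With $\operatorname{logit}y=\log(y/(1-y))$, define

$$
W_n(x,s)=\int_{\mathbb R}\ \max_{t\in J_n(s)}w\Big(u_n(t,x)+|\sigma-\operatorname{logit}F_n(t)|^{1/2}\Big)\,d\sigma. \tag{5.1}
$$

This quantity is non-increasing in $s$. For large $n$ it decreases continuously and strictly in $x$ from $\infty$ to $0$. Hence there is a unique $z_n(s)$ with

$$
W_n(z_n(s),s)=s, \tag{5.2}
$$

and $z_n(s)$ decreases in $s$.

**Theorem 2.** *Let $x_n\to\infty$. The following statements hold, also along any subsequence.*

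(i) *$P_{\theta_n}^n(\mathcal E_n>x_n)\to0$ if and only if $W_n(x_n,s)\to0$ for every $s>0$.*

(ii) *For each fixed $s>0$, $P_{\theta_n}^n(\mathcal E_n>x_n)\to1$ if and only if $W_n(x_n,s)\to\infty$.*

**Remark 2.** The integral (5.1) is modeled on Kolmogorov's test for upper functions. The square root regularizes the boundary on the Brownian scale, so no smoothness of $A$ is needed. The parameter $s$ accounts for the few most extreme observations, whose role under fixed alternatives was studied by Jager and Wellner (2004). For sufficient conditions for trivial or full power of related tests, see Ditzhaus (2018).

## 6. The integral Anderson–Darling statistic $\mathcal I_n$

**Proposition 2.** *For every $A$, admissible levels for $\mathcal I_n$ exist, and $\mathcal I_n/\xi_n\to\|A^*\|_2\in(0,\infty]$ in $P_{\theta_n}^n$-probability.*

## 7. Intermediate efficiencies of $\mathcal E_n$, $\mathcal I_n$ and $\mathcal M_n$ with respect to $\mathcal K_n$

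**Theorem 3.** *Assume only (2.1). Admissible levels for $\mathcal E_n$ exist. The efficiency $e_{\mathcal{EK}}$ exists and equals $e\in[0,\infty]$ if and only if*

$$
\lim_{n\to\infty}\frac{\Psi_n(z_n(s))}{2n\theta_n^2\|A\|_\infty^2}=e\qquad\text{for every }s>0. \tag{7.1}
$$

*For $\kappa_n=0$ this characterizes $e_{\mathcal{MK}}$.*

The next two theorems give closed forms. For $\kappa_n>0$ let $m_n=\max_{[\kappa_n,1-\kappa_n]}|A^*|$ and $b_n=\xi_nm_n$.

**Theorem 4.**

(i) *Let $A$ be arbitrary, and suppose that $b_n^2/\ell_n\to\infty$ and $n\kappa_nb_n^2\to\infty$. Then, for $\mathcal E_n$ and all admissible levels,*

$$
\frac{N_n}{n}\sim\frac{m_n^2}{4\|A\|_\infty^2}\;\psi\Big(\frac{\theta_nm_n}{\sqrt{\kappa_n}}\Big). \tag{7.2}
$$

(ii) *Let $|A^*|$ have finite limits at $0$ and $1$, the larger of them being $a$. Suppose that $\liminf n\kappa_n>0$, $\sqrt{2\ell_n}/\xi_n\to\omega\in[0,\infty)$ and $\theta_n/\sqrt{\kappa_n}\to\gamma\in[0,\infty]$. Put $\chi=\max\{\|A^*\|_\infty,\,a+\omega\}$. Then*

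$$
e_{\mathcal{EK}}=\frac{\min\{\chi^2-\omega^2,\ \chi^2\psi(\gamma\chi)\}}{4\|A\|_\infty^2}. \tag{7.3}
$$

(iii) *For every $A$, $e_{\mathcal{IK}}$ exists and equals $\|A^*\|_2^2/(2\|A\|_\infty^2)\in(0,\infty]$.*

**Corollary 1.** *If $\theta_n=o(\sqrt{\kappa_n})$ and $n\theta_n^2/\log\log(1/\kappa_n)\to\infty$, then for every $A$ the efficiency $e_{\mathcal{EK}}$ exists and equals $\|A^*\|_\infty^2/(4\|A\|_\infty^2)\in[1,\infty]$. All admissible levels satisfy $\alpha_n\to0$ and $\log\alpha_n=o(n)$.*

For unbounded $A^*$ this proves that $e_{\mathcal{EK}}=\infty$, as suggested in Section 9 of CIL, and (7.2) gives the exact speed of divergence.

**Theorem 5.** *Let $\kappa_n=0$ and $\mu_n(s)=\max_{J_n(s)}|A^*|$. Suppose that $n\theta_n^2/\log\log\log n\to\infty$, or that $n\theta_n^2\mu_n^2(s)/\log\log n\to\infty$ for every $s>0$. Then $e_{\mathcal{MK}}$ exists and equals $e$ if and only if*

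$$
\lim_{n\to\infty}\frac{\log\mu_n(s)}{n\theta_n^2\|A\|_\infty^2}=e\qquad\text{for every }s>0. \tag{7.4}
$$

*In particular, $e_{\mathcal{MK}}=0$ if in addition $A^*$ is bounded.*

**Remark 3.** Neither rate condition in Corollary 1 can be omitted. If $a=0$ and one of $\omega,\gamma$ is positive, then (7.3) is strictly smaller than the value in (1.1). The efficiency can also be larger. For $G(t)=\sqrt t$ and $\gamma=0$, formula (7.3) gives $4(1+2\omega)$, while (1.1) gives $4$.

## 8. Examples of heavy-tailed departures

### 8.1. Lehmann alternatives

Let $G(t)=t^\delta$ with $0<\delta<1/2$, so that $m_n\sim\kappa_n^{\delta-1/2}$. Take $\theta_n=n^{-q}$ with $0<q<1/2$, and $\kappa_n=n^{-\varepsilon}$ with $0<\varepsilon\le1$. Then (7.2) gives $e_{\mathcal{EK}}=\infty$ for $q\ge\varepsilon\delta$ and $e_{\mathcal{EK}}=0$ for $q<\varepsilon\delta$. So a heavy tail alone does not guarantee infinite efficiency.

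For $\kappa_n=0$ and any rate in (2.1), the left end of $J_n(s)$ is of order $(n\theta_n)^{-1/\delta}$. Hence $\mu_n(s)\asymp(n\theta_n)^{(1-2\delta)/(2\delta)}$, and Theorem 5 yields

$$
e_{\mathcal{MK}}=\frac{1-2\delta}{4\delta\|A\|_\infty^2}\,\lim_{n\to\infty}\frac{\log n}{n\theta_n^2},
$$

where either side exists exactly when the other does. Every value in $[0,\infty]$ occurs.

For these alternatives $\mathcal K_n$ needs infinitely many times more observations than the Neyman–Pearson test (Inglot, 2019). A properly truncated $\mathcal E_n$ loses only a constant factor.

**Corollary 2.** *Let $p=1/(1-\delta)$ and $\kappa_n=(\theta_n/c)^p$ with $c>0$. With the Neyman–Pearson test in place of $\mathcal K_n$ as the benchmark, the efficiency of $\mathcal E_n$ exists and equals*

$$
\frac{(p-1)\sin(\pi(p-1))}{\pi\,\delta^{p}}\cdot\frac{h(c)}{c^{p}} .
$$

For $\delta=1/4$ and $c=35$ this is about $0.48$.

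### 8.2. Pareto contamination of the Gaussian model

Contaminate the standard normal law $\Phi$ by the symmetric Pareto law of index $\zeta>2$, as in model $\mathbb M_7$ of CIL. Then $G(t)=1-G(1-t)=|\Phi^{-1}(t)|^{-\zeta}/2$ for small $t$.

For $\kappa_n=0$ the left end $t_n$ of $J_n(s)$ satisfies $G(t_n)\sim s/(n\theta_n)$. Therefore

$$
\log\mu_n(s)\sim\tfrac12\log(1/t_n)\sim\tfrac14\Big(\frac{n\theta_n}{2s}\Big)^{2/\zeta}.
$$

Let $\theta_n=n^{-q}$ with $0<q<1/2$, and put $q^*=(\zeta-2)/(2\zeta-2)$. By Theorem 5, $e_{\mathcal{MK}}=0$ for $q<q^*$ and $e_{\mathcal{MK}}=\infty$ for $q>q^*$. For $q=q^*$ the limit in (7.4) is a positive multiple of $s^{-2/\zeta}$, so the efficiency does not exist.

## 9. Discussion

The results separate three effects that are absent from (1.1).

- Few observations lie near the truncation point, so the null tail there is of Poisson type. This produces the factor $\psi$.
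- The supremum runs over about $D_n$ weakly dependent scales. This raises the critical value, but it also helps when the signal is spread over many scales, as in Remark 3.
- Without truncation, a few extreme observations may determine the statistic. The ratio of sample sizes can then depend on the prescribed power.

Theorems 4 and 5 do not give closed forms for every choice of the parameters. The remaining cases, such as $n\theta_n^2=o(\ell_n)$ with bounded $A^*$, are decided by (7.1).

## Appendix: Proofs

Throughout, $n$ is large and $c,C$ are positive constants that may change from line to line. We pass to subsequences when convenient and often omit the index $n$.

Let $e_n$ be the uniform empirical process and $Z_n(y)=e_n(y)/v(y)$. If $B$ is a Brownian bridge, then $B(y)/v(y)=Z(\operatorname{logit}y)$, where $Z$ is the stationary Gaussian process with covariance $e^{-|\sigma-\sigma'|/2}$. We use three published results.

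- Komlós, Major and Tusnády (1975): there is a coupling with $\Pr(\|e_n-B\|_\infty>Cn^{-1/2}\log n)\le C/n$.
- Csörgő, Csörgő, Horváth and Mason (1986), with exponent $1/5$: there is a coupling for which the supremum of $(\sqrt n\,v(y))^{2/5}|Z_n(y)-Z(\operatorname{logit}y)|$ over $[1/n,1-1/n]$ is $O_P(1)$.
- Royen (2014): symmetric convex sets are positively correlated under every centered Gaussian measure.

### A.1. Proof of Proposition 1

Put $L=\log(1/\alpha_n)$. Under $P_{\theta_n}^N$ we have $|\mathcal K_N-\sqrt N\theta_n\|A\|_\infty|\le\|e_N\|_\infty$. By Massart (1990), $\Pr(\|e_N\|_\infty>x)\le2e^{-2x^2}$. Hence this error is uniformly tight, and the critical value is at most $\sqrt{(L+\log2)/2}$. It follows that $\sqrt{N_n}\,\theta_n\|A\|_\infty\le\sqrt{L/2}+O(1)$.

Now let $L\to\infty$ and $N=\lfloor(1-2\varepsilon)^2L/(2\theta_n^2\|A\|_\infty^2)\rfloor$. By Inglot and Ledwina (1990), $-\log P_0^N(\mathcal K_N>x)\sim2x^2$ when $x\to\infty$ and $x=o(\sqrt N)$. Since $L=o(N)$, the critical value eventually exceeds $(1-\varepsilon)\sqrt{L/2}$. So the power at sample size $N$ tends to $0$, and $N_n>N$. $\square$

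### A.2. A Gaussian boundary crossing lemma

For a bounded set $T\subset\mathbb R$ and a bounded function $u$ on $T$, put

$$
V(u,T)=\int_{\mathbb R}\sup_{\tau\in T}w\big(u(\tau)+|\sigma-\tau|^{1/2}\big)\,d\sigma,\qquad V(u,\emptyset)=0 .
$$

The functional $V$ is subadditive under unions of sets and under minima of functions. Call the intervals $[j,j+1)$, $j\in\mathbb Z$, *cells*, and let $a_j$ be the infimum of $u$ over the part of $T$ in the $j$th cell. Since $w$ decreases and $w(a+q)\le Cw(a)e^{-q}$ for $q\ge0$,

$$
\sum_j w(a_j+1)\le V(u,T)\le C\sum_jw(a_j), \tag{A.1}
$$

where the sums run over the cells that meet $T$.

For a constant boundary, estimates by covering numbers at scale $u^{-2}$ are known; cf. Khoshnevisan et al. (2006). The next lemma lets the scale vary with the boundary.

**Lemma A.1.** *There are absolute constants $C$ and $u_0\ge1$ with the following property. Let $T$ be compact, let $u\ge1$ be bounded and lower semicontinuous on $T$, let $\varsigma:T\to\{-1,1\}$ be measurable, and write $V=V(u,T)$. Then*

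(a) $\Pr(|Z|\le u-1/u\text{ on }T)\ge1-CV$;

(b) *if $u\ge u_0$, this probability is at least $e^{-CV}$;*

(c) $\Pr(\varsigma Z>u+1/u\text{ somewhere on }T)\ge V/(V+C)$.

*Proof.* Choose $\tau_1$ minimizing $u$, put $u_1=u(\tau_1)$, and remove the open interval $Q_1$ with center $\tau_1$ and radius $u_1^{-2}$. Repeat on what remains of $T$. The procedure stops after finitely many steps, and $u_1\le u_2\le\dots$. We have $|\tau_i-\tau_j|\ge u_i^{-2}$ for $i<j$, and each $\tau\in T$ lies in some $Q_j$ with $u_j\le u(\tau)$.

Put $p_j=u_j^{-1}e^{-u_j^2/2}$ and $\Sigma=\sum p_j$. The intervals concentric with the $Q_j$ and half as long are disjoint. On the $j$th of them the integrand of $V$ is at least $w(u_j+1/u_j)$, so $V\ge c\Sigma$. On the other hand,

$$
V\le\sum_j\int_{\mathbb R} w\big(u_j-1/u_j+|\sigma-\tau_j|^{1/2}\big)\,d\sigma\le C\Sigma .
$$

Thus $V\asymp\Sigma$.

The process $e^{\sigma/2}Z(\sigma)$ is a Brownian motion at time $e^\sigma$. By the reflection principle,

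$$
\Pr\Big(\sup_{Q_j}|Z|>u_j-1/u_j\Big)\le4\big[1-\Phi\big((u_j-1/u_j)e^{-1/u_j^2}\big)\big]\le Cp_j .
$$

Since $u-1/u$ increases with $u$, summation gives (a). Choose $u_0$ so that $u_j\ge u_0$ implies $Cp_j\le1/2$. Royen's inequality then bounds the probability in (b) from below by $\prod(1-Cp_j)\ge e^{-2C\Sigma}$.

For (c), let $Y_j$ be the indicator of $\{\varsigma(\tau_j)Z(\tau_j)>u_j+1/u_j\}$, so that $EY_j\ge cp_j$. Put $\rho_{ij}=e^{-|\tau_i-\tau_j|/2}$. The derivative of a bivariate normal orthant probability with respect to the correlation is the density at the corner (Plackett, 1954). So covariances corresponding to opposite signs are negative, and in all cases, for $i\le j$,

$$
\operatorname{Cov}(Y_i,Y_j)\le\int_0^{\rho_{ij}}\exp\Big\{-\frac{u_i^2+u_j^2}{2(1+\rho)}\Big\}\frac{d\rho}{\sqrt{1-\rho}}
\le Cp_i\,e^{-(u_j^2-u_i^2)/4}\,\rho_{ij}\,e^{-u_j^2(1-\rho_{ij})/16}.
$$

For the second inequality we used $1/(2+2\rho)\ge1/4+(1-\rho)/8$. We also used that the increasing function $(1-\rho)^{-1/2}e^{-u_j^2(1-\rho)/16}$ has integral at most $C\rho_{ij}/u_j$ over $[0,\rho_{ij}]$.

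Fix $i$ and an integer $k\ge0$, and put $q=u_i^2+k+1$. The points $\tau_j$ with $u_j^2\in[q-1,q)$ are $1/q$-separated and have $u_j^2\ge q/2$. Comparison with an integral bounds the sum of $\rho_{ij}e^{-u_j^2(1-\rho_{ij})/16}$ over these points by

$$
2+4q\int_0^1e^{-q(1-\rho)/32}\,d\rho\le130 .
$$

Summing over $k$ and $i$ gives $\operatorname{Var}\sum Y_j\le C\Sigma$. The second moment inequality now yields (c). $\square$

### A.3. Proof of Theorem 1

The function $H$ increases in both arguments. For $c\le1$ we have $H(cx,\lambda)\ge c^2H(x,\lambda)$ and $H(x,c\lambda)\ge cH(x,\lambda)$, so $H$ preserves asymptotic equivalence of its arguments. Also $H\le x^2/2$, and for fixed $R>0$

$$
H(x,R^2/x^2)\sim2R\log x. \tag{A.2}
$$

Write $x=x_n$, $k=k_n(x)$ and $K=x\sqrt{n\kappa}$. If $K\to\infty$, then $k\sim n\kappa+x\sqrt{n\kappa}$, so $\lambda_n(x)\sim n\kappa$. If $K=O(1)$, then $k$ is bounded and $\lambda_n(x)\sim k^2/x^2$. This proves (4.1). By (A.2), $\Xi/\log x\to\infty$ in the first case. We may assume that one of the two cases holds.

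*A block inequality.* The argument is standard; cf. Shorack and Wellner (1986), Chapter 11. Let $a<b\le1/2$ and $\operatorname{logit}b-\operatorname{logit}a\le x^{-2}$. If $|Z_n|>x$ somewhere on $[a,b]$, then the martingale $(1-b)e_n(t)/(1-t)$ exceeds $xe^{-1/(2x^2)}v(b)$ in absolute value by time $b$. Doob's inequality and Bennett's bound on the binomial moment generating function give

$$
\Pr\Big(\sup_{[a,b]}|Z_n|>x\Big)\le2\exp\{-e^{-1/x^2}H(x,nv^2(b))\}\le4\exp\{-H(x,nv^2(b))\}. \tag{A.3}
$$

Let $t^\circ=\min\{1/2,\ (\max\{x,\log n\})^4/n\}$. Split $[\kappa,1-\kappa]$ into the *bulk*, where $\min\{t,1-t\}>t^\circ$, and the remaining *edge*. Let $p'$ and $p''$ be the probabilities that $|Z_n|>x$ somewhere in the bulk and somewhere in the edge, respectively.

*The bulk.* Suppose first that $x^2=O(\ell_n)$. The logit length of the bulk is then of order $D_n$. In the Komlós–Major–Tusnády coupling, $|Z_n-Z|\le C/\log n\le1/x$ on the bulk, outside an event of probability $C/n=o(e^{-\Gamma})$. Lemma A.1 with $u\equiv x$ gives

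$$
p'\asymp\min\{1,D_nw(x)\}=e^{-\Gamma}.
$$

If $x^2\le\ell_n$, then $\Gamma=0$ and the theorem follows. So assume from now on that $x^2>\ell_n$.

Suppose next that $x^2/\ell_n\to\infty$, so that $\Gamma\sim x^2/2$ and $\Psi\sim\Xi$. Apply (A.3) and symmetry to $O(x^2D_n)$ blocks, on which $nv^2\ge x^4/2$. This gives $p'\le e^{-(1+o(1))x^2/2}$.

In both cases it remains to prove that

$$
p''\le e^{-(1+o(1))\Xi}\qquad\text{and}\qquad P_0^n(\mathcal E_n>x)\ge e^{-(1+o(1))\Xi}. \tag{A.4}
$$

*The upper bound in (A.4).* If the edge is nonempty, then $x\ge\log n$ or $\ell_n\sim\log\log n$. In either case $[1/(nx^2),t^\circ]$ has logit length $O(x^2)$. So for $a\ge1/(nx^2)$ with $a\to0$, inequality (A.3) gives

$$
\Pr\Big(\sup_{[a,t^\circ]}|Z_n|>x\Big)\le Cx^4e^{-(1-a)H(x,na)}. \tag{A.5}
$$

If $K\to\infty$, take $a=\kappa$. If $K=O(1)$, take $a=R^2/(nx^2)$ with a constant $R\ge\max\{K,k+3\}$. By (A.2), the bound (A.5) is then at most $x^{-2k}$. On $[\kappa,a]$ we have $Z_n\ge-\sqrt{2na}>-x$, while $Z_n>x$ requires at least $k$ observations in $[0,a]$. The latter event has probability at most $(na)^k=O(x^{-2k})$.

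*The lower bound in (A.4).* Let $K=O(1)$, and let $t_*>\kappa$ be the first point at which $nt+x\sqrt n\,v(t)=k$. Then $nt_*\sim k^2/x^2$. If $k$ observations fall below $t_*$, then $\mathcal E_n>x$. This has probability at least $cx^{-2k}$.

Let $K\to\infty$. The event $E=\{n\hat F_n(\kappa)>n\kappa+K\}$ implies $\mathcal E_n>x$. Let $Q$ be the binomial law with $n$ trials and success probability $\kappa'=\kappa+(1+\varepsilon)K/n$. Then $\kappa'\to0$ by assumption, and $Q(E)\to1$ by Chebyshev's inequality. The Kullback–Leibler divergence of $Q$ from the null binomial law is at most

$$
H((1+\varepsilon)x,n\kappa)+2n(\kappa'-\kappa)^2\le(1+4\kappa')(1+\varepsilon)^2H(x,n\kappa),
$$

because $h(y)\ge y^2/(2+2y)$ for $y\ge0$. The quantity $-Q(E)\log P_0^n(E)$ is at most this divergence plus $\log2$. Letting $\varepsilon\to0$ completes the proof. $\square$

### A.4. Proof of Theorem 2

Put

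$$
y=F_n(t),\qquad d=\xi_nA^*(t),\qquad r=\frac{v(t)}{v(y)},\qquad \nu=\sqrt n\,v(y),\qquad u^\pm=(x\mp d)r,
$$

and $u=\min\{u^+,u^-\}=u_n(t,x)$. We regard these as functions of $t$ or of $\tau=\operatorname{logit}y$, as convenient. Note that $\nu^2\asymp ne^{-|\tau|}$. With $Z_n$ built from the uniform variables $U_i=F_n(X_i)$,

$$
\{\mathcal E_n\le x\}=\{-u^-\le Z_n(y)\le u^+\ \text{ for all }t\in[\kappa,1-\kappa]\}.
$$

We call a violation of these inequalities a *crossing*, and write $\pi_n=P_{\theta_n}^n(\mathcal E_n>x)$.

Since $y\ge(1-\theta)t$ and $1-y\ge(1-\theta)(1-t)$,

$$
r\le\frac1{1-\theta},\qquad |y-t|\le\min\{y,1-y\},\qquad |d|r\le2\nu. \tag{A.6}
$$

If $b\ge|d|$, then $v^2(y)\le v^2(t)+bv(t)/\sqrt n$. Dividing by $v^2(t)$, and then instead by $v^2(y)$, we get

$$
r^{-2}\le1+\frac b{\sqrt n\,v(t)},\qquad br\ge\tfrac12\min\{b,\nu\}. \tag{A.7}
$$

Fix $s$ and a large $\Lambda>s$. Let $T$ be $J_n(\Lambda)$ in the coordinate $\tau$, so that $V(u,T)=W_n(x,\Lambda)$. Put $g=\nu^{1/3}$, which is at least $(\Lambda/2)^{1/6}\ge u_0$ on $T$. By (A.1) and the coupling of Csörgő et al., there are numbers $\varepsilon_\Lambda$, tending to $0$ as $\Lambda\to\infty$, such that for large $n$

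$$
V(g,T)\le\varepsilon_\Lambda,\qquad \Pr(|Z_n-Z|\le1/g\text{ on }T)\ge1-\varepsilon_\Lambda. \tag{A.8}
$$

Call $J_n(s)\setminus J_n(\Lambda)$ the *margin*. It meets a bounded number of cells. On it $\sup|Z_n|=O_P(1)$, and (A.6) gives $u\ge-2\sqrt\Lambda$ and $u^\pm\le u+4\sqrt\Lambda$.

**Step 1.** *If $W_n(x,s)\to0$ for every $s$, then $\pi_n\to0$.*

By (A.1), $\min_{J_n(s)}u\to\infty$. So a crossing in the margin has probability $o(1)$. With probability at least $1-2s$, all $U_i$ lie in $[s/n,1-s/n]$. On this event the weighted deviation is at most $2\sqrt s<x$ outside $J_n(s)$.

On $T$ apply Lemma A.1(a) to $\min\{u,g\}$, and use (A.8). Altogether $\limsup\pi_n\le2s+C\varepsilon_\Lambda$. Let $\Lambda\to\infty$ and $s\to0$.

**Step 2.** *If $W_n(x,s)\to\infty$, then $\pi_n\to1$. If $\liminf W_n(x,s)>0$, then $\liminf\pi_n>0$.*

If $\min_{J_n(s)}u\to-\infty$, then $\pi_n\to1$ by Chebyshev's inequality. So assume that $u\ge-M$ on $J_n(s)$. Put $T'=\{\tau\in T:u\le g\}$ and $V'=V(\max\{u,1\},T')$.

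By (A.1), at most $CV'$ cells contain a point of $T'$ with $u\le1$. Hence $V(u,T')\le C_MV'$, and therefore

$$
W_n(x,\Lambda)\le C_MV'+\varepsilon_\Lambda ,
$$

with $C_M$ independent of $\Lambda$. Apply Lemma A.1(c) on $T'$ to $\max\{u,1\}$, with $\varsigma=1$ where $d\ge0$ and $\varsigma=-1$ elsewhere. Together with (A.8) this gives

$$
\pi_n\ge\frac{V'}{V'+C}-\varepsilon_\Lambda. \tag{A.9}
$$

The margin contributes a bounded amount to $W_n(x,s)$. So $W_n(x,s)\to\infty$ implies $V'\to\infty$ for each $\Lambda$, and hence $\pi_n\to1$.

Now let $W_n(x,s)\ge2c_0>0$. Choose $\Lambda$ so large that the right side of (A.9) is bounded away from $0$ whenever $W_n(x,\Lambda)\ge c_0$. For the remaining $n$ the margin contributes at least $c_0$. By (A.1) it then contains a point at which $u$, and hence both $u^\pm$, are bounded above.

The number of $U_i$ between this point and the nearer end of $(0,1)$ is binomial with mean in $[s,\Lambda]$. It exceeds any given constant with probability bounded away from $0$, and a large enough count forces a crossing.

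**Step 3.** *If $W_n(x,s)=O(1)$, then $\limsup\pi_n<1$.*

By (A.1), $u\ge-M$ on $J_n(s)$ for some $M>0$. At a fixed point with $A\ne0$ this gives $x\ge c_1\xi_n$ for some $c_1>0$. Put

$$
S^\pm=\{\tau\in T:u^\pm\le M+2u_0\}.
$$

By (A.1), the number of cells meeting these sets is bounded independently of $n$ and $\Lambda$.

We claim that, for large $\Lambda$ and $n$, the distance between $S^+$ and $S^-$ exceeds $2\eta$, where $\eta\in(0,1/2)$ does not depend on $\Lambda$. Since $A(t)\ge-t$, there is $t_1>0$ such that $d\ge-x/2$ for $t\le t_1$. For such $t$, (A.7) gives

$$
u^-\ge\tfrac13(x+|d|)r\ge\tfrac16\min\{x,\nu\}>M+2u_0 .
$$

So $t>t_1$ on $S^-$, and symmetrically $t<1-t_1$ on $S^+$. Consequently, if a point of $S^+$ and a point of $S^-$ are at distance at most $1$, both correspond to values of $t$ in a fixed compact subset of $(0,1)$. On that subset $r\to1$ and $y-t\to0$ uniformly. Hence $A^*\ge c_1/2$ at the first point and $A^*\le-c_1/2$ at the second. Uniform continuity of $A^*$ proves the claim.

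Define

$$
f(\tau)=(M+u_0)\Big[\Big(1-\frac{\operatorname{dist}(\tau,S^-)}\eta\Big)_+-\Big(1-\frac{\operatorname{dist}(\tau,S^+)}\eta\Big)_+\Big].
$$

Let $\tilde u=u_0$ on the closed $\eta$-neighborhood of $S^+\cup S^-$, and $\tilde u=\min\{u,g\}$ elsewhere on $T$. This function is lower semicontinuous and $u_0\le\tilde u\le g$.

The inequality $|Z_n-f|\le\tilde u$ excludes a crossing on $T$. Indeed, near $S^+$ it gives $Z_n\ge-M-2u_0>-u^-$ and $Z_n\le f+u_0\le u^+$. The situation near $S^-$ is symmetric, and elsewhere $f=0$ and $\tilde u\le u$.

Both $V(\tilde u,T)$ and the squared Cameron–Martin norm $\|f\|^2=\int(f'^2+f^2/4)$ are bounded independently of $n$ and $\Lambda$. Shifting a symmetric set by $f$ multiplies its Gaussian measure by at least $e^{-\|f\|^2/2}$. Hence Lemma A.1(b) gives

$$
\Pr(|Z-f|\le\tilde u-1/\tilde u\text{ on }T)\ge2c_2>0,
$$

with $c_2$ independent of $\Lambda$. Fix a large $\Lambda$ with $\varepsilon_\Lambda<c_2$. By (A.8), with probability at least $c_2$ there is no crossing on $T$.

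It remains to handle the ends. Move every $U_i<\Lambda/n$ to $U_i+\Lambda/n$, and every $U_i>1-\Lambda/n$ to $U_i-\Lambda/n$. If the old sample has no crossing on $T$, the new one has no crossing at all. Indeed, the counts are unchanged for $2\Lambda/n\le y\le1-2\Lambda/n$. For $y<2\Lambda/n$ they do not increase, and they vanish for $y<\Lambda/n$. Downward weighted deviations in this range are at most $\sqrt{nt/(1-t)}=O(1)<x$. The right end is symmetric.

The likelihood ratio of the new sample with respect to the old one has second moment $(1+4\Lambda/n)^n\le e^{4\Lambda}$. By the Cauchy–Schwarz inequality, $1-\pi_n\ge c_2^2e^{-4\Lambda}$.

Steps 1–3, applied along subsequences, prove the theorem. $\square$

### A.5. Proof of Proposition 2

Fix all observations but one, say $X_1$. Between consecutive fixed observations, $\mathcal I_n^2$ equals a constant minus $c\log X_1+c'\log(1-X_1)$, with $c,c'>0$. This function is strictly convex, so $\mathcal I_n$ has no atoms under $P_{\theta_n}^n$. Also $\mathcal I_n$ is continuous on $(0,1)^n$, so its null distribution function increases strictly on its range. Therefore a median of $\mathcal I_n$ under the alternative is the critical value of an admissible level.

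The integral restricted to $[\varepsilon,1-\varepsilon]$ and divided by $\xi_n^2$ converges in probability to $\int_\varepsilon^{1-\varepsilon}A^{*2}$. This settles the case $\|A^*\|_2=\infty$.

Let $\|A^*\|_2<\infty$. By the triangle inequality and symmetry, it suffices to show that $\int_0^{1/2}e_n^2(F_n(t))\,t^{-1}dt=o_P(\xi_n^2)$. The event $\mathbb E=\{\min U_i>\varepsilon/n\}$ has probability at least $1-\varepsilon$, and on it $e_n^2(y)=ny^2$ for $y\le\varepsilon/n$. Hence, for all $y$,

$$
E\big[e_n^2(y)\mathbf 1_{\mathbb E}\big]\le\varepsilon^{-1}\min\{y,ny^2\}.
$$

Since $F_n(t)\le2\max\{t,\theta_nG(t)\}$,

$$
\frac1{\xi_n^2}\int_0^{1/2}\min\{F_n,nF_n^2\}\frac{dt}t\le\frac1{\xi_n^2}+4\int_0^{1/2}\min\Big\{\frac{G}{n\theta_n},G^2\Big\}\frac{dt}t .
$$

The right side tends to $0$ by dominated convergence, because $\int_0^{1/2}G^2(t)\,t^{-1}dt<\infty$. Markov's inequality completes the proof. $\square$

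### A.6. Proof of Theorem 3

Applying (A.1) at a fixed point with $A\ne0$ shows that $z_n(s)\to\infty$. By (5.2) and Theorem 2, $P_{\theta_n}^n(\mathcal E_n>z_n(s))$ stays away from $0$ and $1$. Since $v(\kappa_n)\mathcal E_n/\sqrt n\le\sup_t|\hat F_n(t)-t|\to0$ in probability, it follows that $z_n(s)\sqrt{\kappa_n/n}\to0$. So Theorem 1 applies to $\alpha_n(s)=P_0^n(\mathcal E_n>z_n(s))$ and gives

$$
\log(1/\alpha_n(s))\simeq\Psi_n(z_n(s)). \tag{A.10}
$$

We check that the critical value at level $\alpha_n(s)$ is exactly $z_n(s)$. Consider the open convex set of ordered samples $0<t_1<\dots<t_n$ with $nt_i<i-1/4$ for all $i$ and $nt_i>i-3/4$ for $i>n/2$. On this set the downward weighted deviations are below $3$, and so are the upward ones at points where $\hat F_n>1/2$. Thus, with $t_i'=\max\{t_i,\kappa\}$,

$$
\max\{\mathcal E_n,3\}=\max\Big\{3,\ \max_{i\le n/2}\frac{\sqrt n\,(i/n-t_i')}{v(t_i')}\Big\}.
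$$

This is a continuous function of the sample. It equals $3$ at $t_i=(i-1/2)/n$, and it exceeds $z_n(s)$ when the first half of the sample is close to $0$. Hence every subinterval of $(3,z_n(s))$ has positive null probability, as required. In particular, $\{\alpha_n(s)\}$ is admissible for every $s$.

Now take any admissible levels, with critical values $c_n$. Since $\mathcal E_n\to\infty$ in probability, $c_n\to\infty$. We claim that $z_n(s')<c_n<z_n(s)$ eventually, for some $s,s'>0$.

If the upper bound fails for every $s$, there is a subsequence with $c_{n_j}\ge z_{n_j}(1/j)$. Then $W_{n_j}(c_{n_j},s)\le1/j$ for $j\ge1/s$, and the power tends to $0$ by Theorem 2. If the lower bound fails for every $s'$, there is a subsequence with $c_{n_j}\le z_{n_j}(j)$. Then $W_{n_j}(c_{n_j},1)\ge j$, and the power tends to $1$. Both conclusions contradict admissibility. Therefore, eventually,

$$
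\alpha_n(s)\le\alpha_n\le\alpha_n(s'). \tag{A.11}
$$

Proposition 1 and (A.10), applied to the levels $\alpha_n(s)$, show that (7.1) is necessary. Together with (A.11) they show that it is sufficient. $\square$

### A.7. Proofs of Theorem 4 and Corollary 1

The set $J_n(s)$ meets at most $3D_n$ cells. In the $j$th cell from its nearer end we have $\nu\ge c\sqrt s\,e^{j/2}$. Suppose that $b\ge|d|$ on $J_n(s)$, and let $x=(1+\varepsilon)b$ with $\varepsilon>0$. Then $u\ge\varepsilon br$, so (A.1) and (A.7) give

$$
W_n(x,s)\le CD_n\,w(\varepsilon b/2)+C\sum_{j\ge0}w\Big(\max\Big\{\min_{J_n(s)}u,\ c\varepsilon\sqrt s\,e^{j/2}\Big\}\Big), \tag{A.12}
$$

with absolute constants.

(i) By (A.7), uniformly on $[\kappa,1-\kappa]$,

$$
(b_nr)^{-2}\le b_n^{-2}+(b_n\sqrt n\,v(\kappa))^{-1}\to0 .
$$

Hence $\min u\to\infty$ for $x=(1+\varepsilon)b_n$, and the bound (A.12) tends to $0$.

At a point where $|d|=b_n$, (A.6) gives $n\min\{y,1-y\}\ge b_n\sqrt n\,v(\kappa)\to\infty$. So this point belongs to $J_n(s)$. For $x=(1-\varepsilon)b_n$ we have $u\to-\infty$ there, and thus $W_n(x,s)\to\infty$.

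Therefore $z_n(s)\sim b_n$ and $\Psi_n(z_n(s))\sim H(b_n,n\kappa_n)\to\infty$ for every $s$. Now (A.10), (A.11) and Proposition 1 give (7.2).

(ii) By (4.1) and Theorem 3, it suffices to show that $z_n(s)\sim\chi\xi_n$. Given a small $\varepsilon>0$, choose $t_0$ such that $|A^*|$ is within $\varepsilon$ of its respective limits on $(0,t_0)$ and $(1-t_0,1)$.

Let $x=(\chi+3\varepsilon)\xi_n$. The points with $t\in[t_0,1-t_0]$ or $\sqrt n\,v(t)\le\xi_n^2$ meet $O(\log\xi_n)$ cells. At these points $u\ge c\sqrt{\xi_n}$, by (A.7) and $\liminf n\kappa_n>0$. At the other points $r\ge1-o(1)$, so $u\ge(\omega+\varepsilon)\xi_n$. Since $D_n=\exp\{(\omega^2+o(1))\xi_n^2/2\}$, (A.1) gives $W_n(x,s)\to0$.

Let $x=(\chi-3\varepsilon)\xi_n$. If $\chi=\|A^*\|_\infty$, then $u\to-\infty$ at a fixed point. Otherwise $\omega>0$, and by (A.6) we have $u+1\le(\omega-\varepsilon)\xi_n$ in the tail where the limit is $a$. This tail meets at least $cD_n$ cells, because $F_n(\kappa)$ and $1-F_n(1-\kappa)$ are $O(\sqrt\kappa)$. In both cases (A.1) gives $W_n(x,s)\to\infty$.

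(iii) By Proposition 2, the critical values of admissible levels satisfy $c_n/\xi_n\to\|A^*\|_2$. Lemma 5 of CIL, taken from Inglot and Ledwina (1993), states that $-\log P_0^n(\mathcal I_n\ge x)\sim x^2$ when $x\to\infty$ and $x=o(\sqrt n)$. Apply it at $x=M\xi_n$ for constants $M$ below $\|A^*\|_2$ and, if this norm is finite, above it. We obtain $\log(1/\alpha_n)/\xi_n^2\to\|A^*\|_2^2$, and Proposition 1 finishes the proof. $\square$

The assumptions of Corollary 1 imply $n\kappa_n\to\infty$, and hence those of part (i). If $A^*$ is bounded, the argument of $\psi$ in (7.2) tends to $0$. Otherwise, for every $M$ and large $n$,

$$
m_n^2\psi(\theta_nm_n/\sqrt{\kappa_n})\ge M^2\psi(\theta_nM/\sqrt{\kappa_n})\to M^2 .
$$

So the limit is as stated, and $\alpha_n\to0$ by Remark 1. Finally, $h(y)\le y\log(1+y)$ and $m_n\sqrt{\kappa_n}\le2$. Hence

$$
\log(1/\alpha_n)\sim H(b_n,n\kappa_n)\le2n\theta_n\log(1+2\theta_n/\kappa_n)=o(n).\qquad\square
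$$

### A.8. Proof of Theorem 5

Put $b(s)=\xi_n\mu_n(s)$. Apply (A.12) with $b=b(s)+\sqrt{\ell_n}$ and with $\varepsilon$ a large constant depending on $s$. The right side is eventually smaller than $s$, so

$$
z_n(s)\le C_s\big(b(s)+\sqrt{\ell_n}\big).
$$

For $x=b(s)/2$, (A.7) gives $u\le-\sqrt{s/32}$ at a point of $J_n(s)$ maximizing $|d|$. By (A.1), $W_n(x,s)\ge\exp(\sqrt{s/32}-1/2)$. This exceeds $s$ when $s$ is small enough or large enough, and for such $s$ we get $z_n(s)\ge b(s)/2$. Both $\mu_n(s)$ and $\alpha_n(s)$ are monotone in $s$. So it suffices to compare (7.1) and (7.4) for these values of $s$.

Here $k_n\equiv1$. Along a subsequence with $b^2(s)/\ell_n\to\infty$, (4.1) gives $\Psi_n(z_n(s))\sim2\log b(s)$. Along a subsequence with $b^2(s)=O(\ell_n)$, both quantities are $O(\log\ell_n)$. This is $o(\xi_n^2)$, since the first of the two assumptions must then hold. As $\log\xi_n=o(\xi_n^2)$, conditions (7.1) and (7.4) are equivalent. $\square$

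### A.9. Proof of Corollary 2

Here $\theta_nm_n/\sqrt{\kappa_n}\to c$ and $b_n^2\asymp n\kappa_n\asymp\xi_n^2\theta_n^{p-2}$, with $1<p<2$. So Theorem 4(i) applies, and all admissible levels satisfy

$$
L:=\log(1/\alpha_n)\sim n\theta_n^p\,c^{-p}h(c).
$$

The Kullback–Leibler divergence of $P_{\theta_n}$ from $P_0$ is $\Delta_n=\int_0^1h(\theta_n(\delta t^{\delta-1}-1))\,dt$. Substituting $t=\theta_n^p\sigma$, and using dominated convergence and integration by parts, we get

$$
\frac{\Delta_n}{\theta_n^p}\to\int_0^\infty h(\delta\sigma^{\delta-1})\,d\sigma
=\delta^p\int_0^\infty\frac{\log(1+y)}{y^p}\,dy=\frac{\pi\delta^p}{(p-1)\sin(\pi(p-1))}.
$$

The same substitution shows that the log-likelihood ratio of one observation has second moment $O(\theta_n^p)$ under $P_{\theta_n}$. Hence the log-likelihood ratio $R_N$ of $N$ observations satisfies $R_N/(N\Delta_n)\to1$ in probability whenever $N\theta_n^p\to\infty$.

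We conclude as in Stein's lemma. If $N\ge(1+2\varepsilon)L/\Delta_n$, the test $\{R_N>L\}$ has size at most $\alpha_n$ and power tending to $1$. If $N=\lfloor(1-2\varepsilon)L/\Delta_n\rfloor$, every test of level $\alpha_n$ has power at most

$$
P_{\theta_n}^N\big(R_N>(1-\varepsilon)L\big)+e^{-\varepsilon L}\to0 .
$$

So the Neyman–Pearson test needs $(1+o(1))L/\Delta_n$ observations, and the efficiency equals $\lim L/(n\Delta_n)$. $\square$

## References

Anderson, T. W. and Darling, D. A. (1952). Asymptotic theory of certain "goodness of fit" criteria based on stochastic processes. *Ann. Math. Statist.* **23** 193–212.

Borovkov, A. A. and Sycheva, N. M. (1968). On asymptotically optimal non-parametric criteria. *Theory Probab. Appl.* **13** 359–393.

Ćmiel, B., Inglot, T. and Ledwina, T. (2020). Intermediate efficiency of some weighted goodness-of-fit statistics. *J. Nonparametr. Stat.* **32** 667–703. Statements are quoted from arXiv:1906.09143.

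Csörgő, M., Csörgő, S., Horváth, L. and Mason, D. M. (1986). Weighted empirical and quantile processes. *Ann. Probab.* **14** 31–85.

Ditzhaus, M. (2018). Signal detection via Phi-divergences for general mixtures. arXiv:1803.06519.

Donoho, D. and Jin, J. (2004). Higher criticism for detecting sparse heterogeneous mixtures. *Ann. Statist.* **32** 962–994.

Eicker, F. (1979). The asymptotic distribution of the suprema of the standardized empirical processes. *Ann. Statist.* **7** 116–138.

Inglot, T. (2019). Intermediate efficiency of tests under heavy-tailed alternatives. arXiv:1902.06622.

Inglot, T. and Ledwina, T. (1990). On probabilities of excessive deviations for Kolmogorov–Smirnov, Cramér–von Mises and chi-square statistics. *Ann. Statist.* **18** 1491–1495.

Inglot, T. and Ledwina, T. (1993). Moderately large deviations and expansions of large deviations for some functionals of weighted empirical process. *Ann. Probab.* **21** 1691–1705.

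Inglot, T., Ledwina, T. and Ćmiel, B. (2019). Intermediate efficiency in nonparametric testing problems with an application to some weighted statistics. *ESAIM Probab. Stat.* **23** 697–738.

Jaeschke, D. (1979). The asymptotic distribution of the supremum of the standardized empirical distribution function on subintervals. *Ann. Statist.* **7** 108–115.

Jager, L. and Wellner, J. A. (2004). On the "Poisson boundaries" of the family of weighted Kolmogorov statistics. In *A Festschrift for Herman Rubin* 319–331. IMS, Beachwood, OH.

Kallenberg, W. C. M. (1983). Intermediate efficiency, theory and examples. *Ann. Statist.* **11** 170–182.

Khoshnevisan, D., Levin, D. A. and Méndez-Hernández, P. J. (2006). Exceptional times and invariance for dynamical random walks. *Probab. Theory Related Fields* **134** 383–416.

Komlós, J., Major, P. and Tusnády, G. (1975). An approximation of partial sums of independent RV's, and the sample DF. I. *Z. Wahrsch. Verw. Gebiete* **32** 111–131.

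Ledwina, T. (2026). On weighted Kolmogorov–Smirnov-type tests for the two-sample problem. arXiv:2612.05321.

Li, J. and Siegmund, D. (2015). Higher criticism: $p$-values and criticism. *Ann. Statist.* **43** 1323–1350.

Mason, D. M. (1985). Some large deviation results for weighted empirical processes. *Statistics & Decisions*, Suppl. **2** 89–98.

Massart, P. (1990). The tight constant in the Dvoretzky–Kiefer–Wolfowitz inequality. *Ann. Probab.* **18** 1269–1283.

Plackett, R. L. (1954). A reduction formula for normal multivariate integrals. *Biometrika* **41** 351–360.

Royen, T. (2014). A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions. *Far East J. Theor. Stat.* **48** 139–145.

Shorack, G. R. and Wellner, J. A. (1986). *Empirical Processes with Applications to Statistics*. Wiley, New York.
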